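\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\EX}{\mathcal{EX}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\si}{si}

\begin{document}
\title[Even-cycle and even-cut matroids]{Spanning cliques and the highly connected even-cycle and even-cut matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the template hypothesis of Geelen, Gerards, and Whittle, Grace and Van Zwam characterized the highly connected even-cycle matroids, even-cycle matroids with a blocking pair, and even-cut matroids by at most three excluded minors each. We give a short proof of all three theorems that uses no computer. The hypothesis reduces the problem to matroids with a spanning clique, where it becomes an elementary question about intersecting sets.
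\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The class of even-cycle matroids has hundreds of excluded minors, and so does the class of even-cut matroids. Grace and Van Zwam \cite{gvz19} showed that, under a structural hypothesis, two or three of them suffice for highly connected matroids. Their proof combines a calculus of templates from \cite{gvz17}, a long analysis of forbidden submatrices, and an appendix of 68 SageMath computations. We prove the same theorems from the same hypothesis, using only elementary linear algebra.

We follow Oxley \cite{o11} for matroid terminology, and we write $M(A)$ for the vector matroid of a matrix $A$. A binary matroid is an \emph{even-cycle matroid} if it is represented by the incidence matrix of a graph together with one more row, the \emph{sign row}. An edge is \emph{odd} or \emph{even} according as its sign is $1$ or $0$. The matroid has a \emph{blocking pair} if some such representation has two vertices that together meet every odd edge. A binary matroid is an \emph{even-cut matroid} if it is represented by a matrix for a cographic matroid together with one more row.

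For a list $\mathcal F$ of matroids, $\EX(\mathcal F)$ is the class of binary matroids having no member of $\mathcal F$ as a minor. The matroids $\PG(3,2)\backslash e$ and $\PG(3,2)\backslash L$ arise from $\PG(3,2)$ by deleting a point and a line, respectively. The matroid $L_{19}$ is the bond matroid of $K_7$ with two adjacent edges removed, and $L_{11}$ is represented by
\[
\left[\begin{array}{cccccc|ccccc}
1&0&0&0&0&0&1&0&1&0&1\\
0&1&0&0&0&0&1&0&0&1&1\\
0&0&1&0&0&0&0&1&1&1&0\\
0&0&0&1&0&0&0&1&1&0&1\\
0&0&0&0&1&0&0&1&0&1&1\\
0&0&0&0&0&1&0&0&1&1&1
\end{array}\right].
\]
Let $\Theta$ be a $5$-cycle with one chord. Replacing every edge of $\Theta$ by an odd edge and an even edge gives the rank-$5$ even-cycle matroid $H_{12}$.

The following are Theorems 1.1--1.3 of \cite{gvz19}. The hypothesis is stated in Section \ref{sec:templates}.

\begin{theorem}
\label{thm:cycle}
Assume Hypothesis \ref{hyp:connected}. For some $k\in\mathbb Z_+$, a $k$-connected binary matroid with at least $2k$ elements is an even-cycle matroid if and only if it is in $\EX(\PG(3,2)\backslash e,L_{19},L_{11})$.
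\end{theorem}

\begin{theorem}
\label{thm:pair}
Assume Hypothesis \ref{hyp:connected}. For some $k\in\mathbb Z_+$, a $k$-connected binary matroid with at least $2k$ elements is an even-cycle matroid with a blocking pair if and only if it is in $\EX(\PG(3,2)\backslash L,M^*(K_6))$.
\end{theorem}

\begin{theorem}
\label{thm:cut}
Assume Hypothesis \ref{hyp:connected}. For some $k\in\mathbb Z_+$, a $k$-connected binary matroid with at least $2k$ elements is an even-cut matroid if and only if it is in $\EX(M(K_6),H_{12}^*)$.
\end{theorem}

We never classify templates. A single construction, valid for every binary template, embeds the highly connected matroids in matroids that have a spanning clique and lie in the same minor-closed class. The elements outside the clique are even sets of vertices. Excluding $\PG(3,2)\backslash e$ and $L_{11}$ forces these to be $4$-sets with a common pair. Excluding $\PG(3,2)\backslash L$ forces them to be $4$-sets with a common triple. Excluding $H_{12}$ forces each of them to differ in one vertex from a fixed odd set.

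Several ingredients come from earlier work. Templates are due to Geelen, Gerards, and Whittle \cite{ggw15}. The closest predecessor of our construction is Grace's passage to lifted templates \cite[Section 9]{g19}, also used in \cite{cgovz}; it yields spanning cliques for templates whose groups are trivial. Our use of connectivity is the one in \cite{gvz18,gvz19}. Matroids with spanning cliques were studied by Geelen and Nelson \cite{gn15,gn16}. The description of blocking pairs in Lemma \ref{lem:classes} is due to Pivotto \cite{p11}; see also \cite{gn15}. Most of the configurations that we exclude appear in \cite{gvz19} as submatrices checked by computer.

Section \ref{sec:templates} contains the reduction to spanning cliques. Section \ref{sec:excluded} shows that the listed matroids lie outside their respective classes. (They are minor-minimal with this property \cite{gvz19}, but the theorems do not assert this.) After two lemmas in Section \ref{sec:technical}, we prove Theorems \ref{thm:cycle} and \ref{thm:pair} in Section \ref{sec:cycle} and Theorem \ref{thm:cut} in Section \ref{sec:cut}. Section \ref{sec:vertical} treats vertical and cyclic connectivity.

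Throughout, we identify vectors in $\GF(2)^V$ with subsets of $V$, so that $+$ is symmetric difference. We write $v$ for $\{v\}$, and $abcd$ for $\{a,b,c,d\}$. An edge of a graph is the sum of its ends. To work \emph{modulo} some vectors is to pass to the quotient by their span; if they represent elements, this contracts those elements. We freely use the fact that two binary representations of a matroid differ by a linear isomorphism of their spans.

\section{Binary Frame Templates}
\label{sec:templates}
A \emph{template} is a tuple $\Phi=(C,X,Y_0,Y_1,A_1,\Delta,\Lambda)$. Here $C,X,Y_0,Y_1$ are disjoint finite sets, $A_1$ is a binary $X\times(C\cup Y_0\cup Y_1)$ matrix, and $\Delta$ and $\Lambda$ are subspaces of $\GF(2)^{C\cup Y_0\cup Y_1}$ and $\GF(2)^X$, respectively.

Let $A$ be a binary $B\times E$ matrix with $X\subseteq B$ and $C\cup Y_0\cup Y_1\subseteq E$, and let $\alpha_y$ denote its column indexed by $y$. Then $A$ \emph{conforms} to $\Phi$ if
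\begin{itemize}
\item[(i)] $A[X,C\cup Y_0\cup Y_1]=A_1$, and all rows of $A[B-X,C\cup Y_0\cup Y_1]$ lie in $\Delta$; and
\item[(ii)] each column outside $C\cup Y_0\cup Y_1$ is either $\lambda+U$, with $\lambda\in\Lambda$, $U\subseteq B-X$, and $|U|\le2$, or $\alpha_y+b$, with $y\in Y_1$ and $b\in B-X$.
\end{itemize}
This is the definition of \cite[Section 2]{gvz19}, read column by column. We write $\cM(\Phi)$ for the class of matroids isomorphic to $M(A)/C\backslash Y_1$ for some such $A$, and $\cM^*(\Phi)$ for the class of their duals.

The next statement was announced in \cite{ggw15} and given its present form in \cite{gvz18}.

\begin{hypothesis}[{\cite[Hypothesis 4.3, binary case]{gvz18}}]
\label{hyp:connected}
For each proper minor-closed class $\cM$ of binary matroids, there are $k\in\mathbb Z_+$ and templates $\Phi_1,\dots,\Phi_s,\Psi_1,\dots,\Psi_t$ such that the union of the classes $\cM(\Phi_i)$ and $\cM^*(\Psi_j)$ is contained in $\cM$ and contains every $k$-connected member of $\cM$ with at least $2k$ elements.
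\end{hypothesis}

\begin{definition}
Let $V$ be a nonempty finite set, and let $\cH$ be a family of even subsets of $V$, each of size at least $4$. The \emph{extended clique} $K(V,\cH)$ is the binary matroid represented by all $2$-subsets of $V$, called \emph{edges}, and the members of $\cH$, called \emph{hyperedges}. A vertex is \emph{spare} if it is in no hyperedge.
\end{definition}

\begin{lemma}
\label{lem:clique}
Let $\Phi$ be a template, and let $\cM$ be a minor-closed class containing $\cM(\Phi)$.
\begin{enumerate}
\item Every graphic matroid is in $\cM$.
\item If $M\in\cM(\Phi)$ and $E(M)-Y_0$ spans $M$, then $\si(M)$ is a restriction of an extended clique in $\cM$ that has two spare vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $B-X$ be the vertex set of a graph $G$, use only the zero vectors of $\Delta$ and $\Lambda$, and include the edges of $G$ as columns. The columns in $C$ are supported on $X$, so $M(G)$ is a restriction of the resulting member of $\cM(\Phi)$.

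For (2), let $M=M(A)/C\backslash Y_1$ with $A$ as above, and let $D$ be the span of the columns in $C$. Put $S=\Lambda\cup\{\alpha_y:y\in Y_1\}\subseteq\GF(2)^B$. Append to $A$ zero rows $g$, $h$, and $b_s$ for $s\in S$, and call the new row set $B'$. Then append as columns all $2$-subsets of $B'-X$ and all vectors $s+b_s$ for $s\in S$. The new matrix conforms to $\Phi$, so it defines a member of $\cM(\Phi)$. In that matroid, contract the columns $s+b_s$. This substitutes $s$ for $b_s$, so we obtain a matroid $M'\in\cM$, represented in $\GF(2)^{B\cup\{g,h\}}/D$, that still has $M$ as a restriction.

Let $W$ be the set of images in this space of the unit vectors indexed by $B'-X$. Thus $W$ consists of $g$, $h$, and the images of the members of $B-X$ and $S$; in particular, $0\in W$. The sum of any two distinct members of $W$ represents an element of $M'$. By (ii), $W$ spans $E(M)-Y_0$, and hence all of $E(M)$.

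Choose a basis $W_0\subseteq W$ for the span of $W$; it necessarily contains $g$ and $h$. Let $V=W_0\cup\{o\}$, where $o$ is new. Sending each $w\in W_0$ to $\{w,o\}$ defines an isomorphism from the span of $W$ onto the space of even subsets of $V$. Every $2$-subset of $V$ then represents an element of $M'$, and the elements of $M$ become sets avoiding $g$ and $h$. Restricting $M'$ to these two kinds of elements and simplifying gives the required extended clique.
\end{proof}

\begin{corollary}
\label{cor:clique}
Assume Hypothesis \ref{hyp:connected}, and let $\cM$ be a minor-closed class of binary matroids that omits some cographic matroid. There is $k\in\mathbb Z_+$ such that, if $M\in\cM$ is $k$-connected and has at least $2k$ elements, then $\si(M)$ is a restriction of an extended clique in $\cM$ that has two spare vertices.
\end{corollary}

\begin{proof}
Take $k$ and the templates from the hypothesis, and increase $k$ so that it exceeds $|Y_0|$ for each template. Lemma \ref{lem:clique}(1), applied to the class of duals of members of $\cM$, shows that $t=0$. So $M\in\cM(\Phi_i)$ for some $i$. If $E(M)-Y_0$ were not spanning, then $(Y_0,E(M)-Y_0)$ would be a $|Y_0|$-separation of $M$. Hence Lemma \ref{lem:clique}(2) applies.
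\end{proof}

\section{Excluded Minors}
\label{sec:excluded}
For a graph $G$ and an even set $T\subseteq V(G)$, let $M(G)/T$ be the matroid represented by the edges of $G$ modulo the vector $T$. Let $\cP$ be the class of these matroids, and let $\cP_4$ be the subclass obtained with $|T|\le4$.

We may always take $G$ connected, without increasing $|T|$. Indeed, if $T$ is not a sum of edges, it can be replaced by $\emptyset$; and identifying two vertices in different components is injective on the span of the edges.

\begin{lemma}
\label{lem:classes}
Let $M$ be a binary matroid.
\begin{enumerate}
\item $M$ is even-cycle if and only if a representation of $M$ becomes graphic modulo some vector.
\item $M$ is even-cut if and only if $M^*\in\cP$.
\item $M$ is even-cycle with a blocking pair if and only if $M\in\cP_4$.
\end{enumerate}
The even-cycle matroids, $\cP$, and $\cP_4$ are closed under taking minors and under adding loops and parallel elements.
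\end{lemma}

\begin{proof}
Both conditions in (1) say that the cocycle space of $M$ contains the cut space of a graph with codimension at most one.

The cocycle space of $M(G)/T$ consists of the cuts $\delta(U)$ with $|U\cap T|$ even. As $T$ varies, these are exactly the subspaces of codimension at most one in the cut space of $G$. Taking orthogonal complements gives (2).

For (3), suppose every odd edge meets $u$ or $v$, and let $s$ be the unit vector of the sign row. Add vertices $u'$ and $v'$, and move one end of each odd edge from $u$ to $u'$ or from $v$ to $v'$. Substituting $u+s$ for $u'$ and $v+s$ for $v'$ returns each edge to its original column, and this substitution has kernel $\{\emptyset,uu'vv'\}$. So $M\in\cP_4$. Conversely, the same substitution gives a representation of $M(G)/uu'vv'$ with a blocking pair, and $M(G)/T$ is graphic when $|T|\le2$.

Finally, working modulo a vector commutes with deletion and contraction, and contracting an edge of $G$ does not increase $|T|$. Loops and parallel elements can be added in the graph.
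\end{proof}

We will also use the following description of $H_{12}$.
\begin{itemize}
\item[$(*)$] Twelve vectors represent $H_{12}$ if and only if they form six pairs with the same nonzero sum $q$, and the six resulting vectors modulo $q$ represent $M(\Theta)$.
\end{itemize}
To see this, choose coordinates in which $q$ is the unit vector of the sign row.

\begin{lemma}
\label{lem:excluded}
\leavevmode
\begin{enumerate}
\item None of $\PG(3,2)\backslash e$, $L_{19}$, and $L_{11}$ is even-cycle.
\item $\PG(3,2)\backslash L\notin\cP_4$.
\item Neither $M^*(K_6)$ nor $H_{12}$ is in $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo any vector, $\PG(3,2)\backslash e$ still has an $F_7$-restriction, so it is not even-cycle. Next, an even-cycle matroid $M$ of rank $r\ge2$ is represented on a connected graph with at least $r$ vertices, and each vertex star is a nonempty cocycle of $M$. So, if all cocircuits have size at least $m$, then $mr\le2|E(M)|$. This fails for $L_{19}$, since $3\cdot13>38$. In the matrix for $L_{11}$, the rows of the right-hand block are distinct and have weight three. Hence every nonzero vector in the row space has even weight greater than two, and the inequality fails again, since $4\cdot6>22$.

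(2) Suppose $\PG(3,2)\backslash L=M(G)/T$ with $G$ connected and $|T|\le4$. Then $G$ is simple with twelve edges and at most six vertices, so it has exactly six. The star of a vertex outside $T$ is a nonempty cocycle of size at most five. But every cocircuit of $\PG(3,2)\backslash L$ has size at least six.

(3) Modulo any vector $p$, the edges of $K_6$ still have an $M(K_5)$-restriction: if $p\ne\emptyset$, delete a vertex in $p$. As $M(K_5)$ is not cographic, $M(K_6)$ is not even-cut. Thus $M^*(K_6)\notin\cP$.

Suppose $H_{12}=M(G)/T$ with $G$ connected. Then $G$ is simple and has at most seven vertices. By $(*)$, its edges form six pairs, each with sum $Q$ or $Q'=Q+T$ for some set $Q$. Moreover, any choice of one edge from each pair represents $M(\Theta)$ modulo $Q$ and $Q'$. In $K_7$, a $2$-set is the sum of five pairs of edges, and a $4$-set is the sum of three. So $Q\ne Q'$, both sums occur, and each has size two or four. In particular, $T\ne\emptyset$, so $G$ has exactly seven vertices.

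If $a\in Q\cap Q'$, choose from each pair the edge containing $a$. We have then chosen all six edges $av$. Those with $v\in Q-a$ sum to $Q$, and those with $v\in Q'-a$ sum to $Q'$. This gives $\Theta$ two distinct nonempty cycles with at most three edges, which it does not have. So $Q\cap Q'=\emptyset$.

If $|Q|=|Q'|=2$, then identifying the two vertices in each set gives a graph with cycle matroid $M(\Theta)$ in which two vertices meet every edge. Such a graph has no $5$-cycle, a contradiction.

Hence we may assume that $|Q|=4$ and $Q'=uv$. The only pair with an edge at the seventh vertex $x$ is $\{ux,vx\}$. The edge chosen from this pair is a coloop modulo $Q$ and $Q'$, but $\Theta$ has no bridge.
\end{proof}

Lemmas \ref{lem:classes} and \ref{lem:excluded} prove the ``only if'' direction of each of Theorems \ref{thm:cycle}--\ref{thm:cut}.

\section{Some Technical Lemmas}
\label{sec:technical}
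Up to simplification, each of the following operations takes an extended clique to a minor that is again an extended clique.
\begin{itemize}
\item \emph{Delete} a vertex, with all edges and hyperedges containing it.
\item \emph{Identify} vertices $u$ and $v$ by contracting the edge $uv$. This substitutes $u$ for $v$ in every set, with repeated vertices cancelling.
\item \emph{Contract} a hyperedge $F$ \emph{at} a vertex $f\in F$, by substituting $F-f$ for $f$. Sets avoiding $f$ are unchanged, and each edge $fv$ becomes $(F-f)+v$.
\end{itemize}
To \emph{shrink} a set of vertices is to identify three of its members repeatedly. Each step lowers its size by two, and a hyperedge containing the set still contains it afterwards.

A $5$-set has fifteen nonempty even subsets, five of which have size four. So an extended clique on five vertices is $\PG(3,2)$ if it has five hyperedges, is $\PG(3,2)\backslash e$ if it has four, and contains $\PG(3,2)\backslash L$ if it has three.

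\begin{lemma}
\label{lem:four}
If $K(V,\cH)$ has no $\PG(3,2)$-minor, then all hyperedges have size four, and any two share at least two vertices.
\end{lemma}

\begin{proof}
Suppose a hyperedge has size at least six. Shrink it to size six, delete all other vertices, and contract it. This leaves five vertices and five hyperedges, a contradiction.

Now suppose two hyperedges share at most one vertex. After an identification if they are disjoint, they are $oabc$ and $odef$. Delete the other vertices and contract both hyperedges. The space of even sets becomes the direct sum of $\{\emptyset,oa,ob,oc\}$ and $\{\emptyset,od,oe,of\}$. Each of its fifteen nonzero vectors is represented by an edge, so we again have $\PG(3,2)$.
\end{proof}

Say that an odd set $P\subseteq V$ is a \emph{center} of $\cH$ if every hyperedge is $P+v$ for some $v\in V$.

\begin{lemma}
\label{lem:center}
\leavevmode
\begin{enumerate}
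\item If $\cH$ has a center $P$, then $K(V,\cH)\in\cP$. If also $|P|\le3$, then $K(V,\cH)\in\cP_4$.
\item Suppose $|F+F'|=2$ for all distinct $F,F'\in\cH$. Then either $\cH$ has a center, or $\cH=\{F,F+xy,F+xz,F+yz\}$ for some hyperedge $F$ and distinct vertices $x,y,z$. In the latter case, the hyperedges do not all have the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $G$ be the complete graph on $V$ and a new vertex $w$. Working modulo $P+w$ substitutes $P$ for $w$, so $K(V,\cH)$ is a restriction of $M(G)/(P+w)$.

For (2), we may assume that there is a hyperedge $F$. The edges $F+F'$, for $F'\in\cH-\{F\}$, pairwise meet. So either they all contain some vertex $v$, and $F+v$ is a center, or they form a triangle $xyz$. In the latter case, two of $x,y,z$ are both in $F$ or both outside $F$, and adding that pair changes the size of $F$.
\end{proof}

\section{Even-Cycle Matroids}
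\label{sec:cycle}

\begin{lemma}
\label{lem:cycle}
If $N=K(V,\cH)$ has a spare vertex and is in $\EX(\PG(3,2)\backslash e,L_{11})$, then $N$ is even-cycle.
\end{lemma}

\begin{proof}
We may assume that $\cH\neq\emptyset$. By Lemma \ref{lem:four}, the hyperedges are $4$-sets, any two of which share at least two vertices. It suffices to find an edge contained in all of them, since $N$ is graphic modulo such an edge.

Suppose first that any two hyperedges share three vertices. By Lemma \ref{lem:center}(2), there is a center $P$, which has size three or five. If $|P|=3$, then every hyperedge contains $P$. If $|P|=5$, then every hyperedge is $P$ with one vertex removed. There are at most three of them, since four would give $\PG(3,2)\backslash e$. So they have two vertices in common.

We may now assume that $abcd$ and $abef$ are hyperedges. Suppose, for a contradiction, that a hyperedge $F$ does not contain $ab$.

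\textit{Case 1: $F$ contains neither $a$ nor $b$.} Then $F=cdef$. Let $g$ be a spare vertex, and consider the elements
\[
abcd,\ abef,\ cg,\ ad,\ ac,\ eg\quad\Big|\quad cdef,\ dg,\ be,\ bf,\ fg.
\]
Number the first six from $1$ to $6$. The last five are the sums of those numbered
\[
\{1,2\},\quad\{3,4,5\},\quad\{1,3,4,6\},\quad\{2,3,5,6\},\quad\{1,2,4,5,6\},
\]
respectively. The edges listed form a connected graph on seven vertices, so the rank is six. Thus these elements give the matrix defining $L_{11}$, a contradiction.

\textit{Case 2: $F$ contains exactly one of $a$ and $b$.} Then $F$ meets both $cd$ and $ef$, so by symmetry $F=acex$ with $x\ne b$. We may assume that $x=d$: if $x=f$, exchange the roles of $cd$ and $ef$, and if $x\notin\{d,f\}$, identify $x$ with $d$. Now contract $abef$ at $f$. The hyperedges $abcd$ and $acde$ are unchanged, while the edges $fc$ and $fd$ become $abce$ and $abde$. These four hyperedges lie on five vertices, so $N$ has a $\PG(3,2)\backslash e$-minor, a contradiction.
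\end{proof}

\begin{lemma}
\label{lem:pair}
If $N=K(V,\cH)$ has no $\PG(3,2)\backslash L$-minor, then $N\in\cP_4$.
\end{lemma}

\begin{proof}
Again we may assume that $\cH\neq\emptyset$, and Lemma \ref{lem:four} applies. If $abcd$ and $abef$ were hyperedges, then contracting $abef$ at $f$ would give the three hyperedges $abcd$, $abce$, and $abde$ on five vertices, and hence a $\PG(3,2)\backslash L$-minor. So any two hyperedges share three vertices, and Lemma \ref{lem:center}(2) gives a center $P$ of size three or five. If $|P|=5$, then there are at most two hyperedges, and three vertices common to them form another center. The result follows from Lemma \ref{lem:center}(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cycle} and \ref{thm:pair}]
Let $\cM$ be $\EX(\PG(3,2)\backslash e,L_{19},L_{11})$ or $\EX(\PG(3,2)\backslash L,M^*(K_6))$, respectively. Each omits a cographic matroid, so we may take $k$ from Corollary \ref{cor:clique}. If $M\in\cM$ is $k$-connected with at least $2k$ elements, then $\si(M)$ is a restriction of an extended clique $N\in\cM$ with two spare vertices. In the first case, $N$ is even-cycle by Lemma \ref{lem:cycle}. In the second, $N\in\cP_4$ by Lemma \ref{lem:pair}. By Lemma \ref{lem:classes}, $M$ is even-cycle, or even-cycle with a blocking pair, respectively. The converses were proved in Section \ref{sec:excluded}.
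\end{proof}

\section{Even-Cut Matroids}
\label{sec:cut}

\begin{lemma}
\label{lem:cut}
If $N=K(V,\cH)$ has two spare vertices and no $H_{12}$-minor, then $N\in\cP$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:center}, it suffices to find an $H_{12}$-minor in the following two cases.

\textit{Case 1: There are hyperedges $F$ and $F'$ with $|F+F'|\ge4$.} Name the sets $F\cap F'$, $F-F'$, and $F'-F$ as $U_1,U_2,U_3$, in nondecreasing order of size. Their pairwise unions are $F$, $F'$, and $F+F'$, so their sizes have the same parity, and any two of the sizes sum to at least four. Identifying a vertex of $U_2$ with a vertex of $U_3$ removes one vertex from each and adds one to $U_1$. Do this twice if $U_1$ is empty and once if $|U_1|$ is odd. All three sizes are now even and positive, so we may shrink the sets to $ab$, $cd$, and $ef$. Delete all other vertices except two spare vertices $g$ and $h$, and contract $F$ and $F'$.

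The edges $ab$, $cd$, and $ef$ now represent the same nonzero vector $q$. Modulo $q$, the edges form a complete graph on the five classes $\{a,b\}$, $\{c,d\}$, $\{e,f\}$, $\{g\}$, and $\{h\}$. Replacing an end of an edge by the other vertex in its class adds $q$ to that edge. So each edge of this $K_5$ other than $gh$ comes from a pair of elements with sum $q$. Since $\Theta$ is a subgraph of $K_5\backslash gh$, we obtain $H_{12}$ by $(*)$.

\textit{Case 2: $\cH=\{F,F+xy,F+xz,F+yz\}$.} Let $R=F-xyz$. If $|R|$ is even, then $R$ is itself a hyperedge, and we identify one of its vertices with $x$. So we may assume that $|R|$ is odd, and the hyperedges are $R+x$, $R+y$, $R+z$, and $R+xyz$. Shrink $R$ to $abc$. Each of the six pairs
\begin{gather*}
\{ax,ay\},\quad\{bx,by\},\quad\{cx,cy\},\quad\{zx,zy\},\\
\{abcx,abcy\},\quad\{abcz,abcxyz\}
\end{gather*}
has sum $xy$. Modulo $xy$, the vectors $ax$, $bx$, $cx$, and $zx$ are independent, while
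\[
abcx=ax+bx+cx\quad\text{and}\quad abcz=abcx+zx.
\]
These relations describe a $4$-cycle and a triangle with one common edge, which is $\Theta$. Again $(*)$ gives $H_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Take $k$ from Corollary \ref{cor:clique} for the class $\cM=\EX(M^*(K_6),H_{12})$. Let $M\in\EX(M(K_6),H_{12}^*)$ be $k$-connected with at least $2k$ elements. Then $M^*$ is a $k$-connected member of $\cM$, so $\si(M^*)$ is a restriction of an extended clique $N\in\cM$ with two spare vertices. By Lemma \ref{lem:cut}, $N\in\cP$. By Lemma \ref{lem:classes}, $M^*\in\cP$ and $M$ is even-cut. The converse was proved in Section \ref{sec:excluded}.
\end{proof}

\section{Vertical and Cyclic Connectivity}
\label{sec:vertical}
A matroid $M$ is \emph{vertically $k$-connected} if one side of every partition $(U,U')$ of $E(M)$ with $r(U)+r(U')-r(M)<k-1$ is spanning. It is \emph{cyclically $k$-connected} if $M^*$ is vertically $k$-connected. The variants of the main theorems in \cite[Section 9]{gvz19} rest on a second hypothesis, of which we need only the following part.

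\begin{hypothesis}[{\cite[part of Hypothesis 4.6, binary case]{gvz18}}]
\label{hyp:vertical}
For each proper minor-closed class $\cM$ of binary matroids, there are $k,n\in\mathbb Z_+$ and templates $\Phi_1,\dots,\Phi_s$ such that the union of the classes $\cM(\Phi_i)$ is contained in $\cM$ and contains every simple, vertically $k$-connected member of $\cM$ with an $M(K_n)$-minor.
\end{hypothesis}

\begin{theorem}
Assume Hypothesis \ref{hyp:vertical}. For some $k,n\in\mathbb Z_+$, the equivalences in Theorems \ref{thm:cycle} and \ref{thm:pair} hold for all vertically $k$-connected binary matroids with an $M(K_n)$-minor, and the equivalence in Theorem \ref{thm:cut} holds for all cyclically $k$-connected binary matroids with an $M^*(K_n)$-minor.
\end{theorem}

\begin{proof}
Only Corollary \ref{cor:clique} needs replacing. Apply the hypothesis to any of the three classes $\cM$ used in Sections \ref{sec:cycle} and \ref{sec:cut}, and increase $k$ and $n$ so that both exceed $|Y_0|+1$ for each template. Let $M\in\cM$ be vertically $k$-connected with an $M(K_n)$-minor. Simplification preserves these properties, so we may assume that $M\in\cM(\Phi_i)$ for some $i$. The set $Y_0$ is not spanning, since $r(M)\ge n-1>|Y_0|$. As $|Y_0|<k-1$, vertical connectivity implies that $E(M)-Y_0$ is spanning. Thus Lemma \ref{lem:clique}(2) applies, and the remaining arguments are unchanged.
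\end{proof}

\begin{thebibliography}{99}
\bibitem{cgovz} B. Clark, K. Grace, J. Oxley, and S. H. M. van Zwam, On the highly connected dyadic, near-regular, and sixth-root-of-unity matroids, arXiv:1903.04910.

\bibitem{ggw15} J. Geelen, B. Gerards, and G. Whittle, The highly connected matroids in minor-closed classes, \emph{Ann. Comb.} \textbf{19} (2015), 107--123.

\bibitem{gn15} J. Geelen and P. Nelson, Matroids denser than a clique, \emph{J. Combin. Theory Ser. B} \textbf{114} (2015), 51--69.

\bibitem{gn16} J. Geelen and P. Nelson, The structure of matroids with a spanning clique or projective geometry, arXiv:1602.05132.

\bibitem{g19} K. Grace, The templates for some classes of quaternary matroids, arXiv:1902.07136.

\bibitem{gvz17} K. Grace and S. H. M. van Zwam, Templates for binary matroids, arXiv:1605.08098.

\bibitem{gvz18} K. Grace and S. H. M. van Zwam, On perturbations of highly connected dyadic matroids, arXiv:1712.07702.

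\bibitem{gvz19} K. Grace and S. H. M. van Zwam, The highly connected even-cycle and even-cut matroids, arXiv:1610.01106.

\bibitem{o11} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{p11} I. Pivotto, \emph{Even Cycle and Even Cut Matroids}, Ph.D. thesis, University of Waterloo, 2011.
\end{thebibliography}

\end{document}
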